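\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks,colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Dh}{\mathcal{D}_h}
\newcommand{\ck}{\omega_1^{CK}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{Uncountable initial segments of the hyperdegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every distributive lattice of size at most $\aleph_1$ with a
least element and the countable predecessor property is isomorphic to an
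initial segment of the hyperdegrees, $\Dh$. This determines the linearly
ordered initial segments of $\Dh$ and, under CH, all those that are
distributive lattices. The same assertion for distributive uppersemilattices
is independent of ZFC, and so is the one for locally finite lattices: both
follow from $\mathrm{MA}_{\aleph_1}$ and both fail if
$\mathfrak{d}=\aleph_1$. For the Turing degrees both are theorems of ZFC. In
the countable case we realize every uppersemilattice in which each finite set
lies in a finite retract. This covers all countable distributive
uppersemilattices and answers two questions of Kjos-Hanssen and Shore [2010].
\end{abstract}

\tableofcontents

\section{Introduction}

An ideal of the Turing degrees, or of the hyperdegrees, is an
uppersemilattice (\emph{usl}) with a least element $0$ and the
\emph{countable predecessor property} (\emph{c.p.p.}): only countably many
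elements lie below any given one. The initial segment problem asks what else
can be said about it.

For the Turing degrees nothing else can be said up to size $\aleph_1$. After
Spector [1956] had built a minimal degree, Lachlan [1968] realized the
countable distributive lattices, Lerman [1971] the finite lattices, and
Lachlan and Lebeuf [1976] the countable usls. Abraham and Shore [1986] then
realized all usls of size $\aleph_1$ with $0$ and the c.p.p., which solves the
problem under CH. By Groszek and Slaman [1983], ZFC does not prove the
corresponding statement for size continuum.

For the hyperdegrees a construction must also preserve $\ck$, and much less
is known. Gandy and Sacks [1967] built a minimal hyperdegree and Thomason
[1970] realized the finite distributive lattices. Kjos-Hanssen and Shore
[2010] confirmed Sacks's conjecture that every countable distributive lattice
is an initial segment of $\Dh$. They treated all countable locally finite
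lattices, by way of a more general statement about sublattices of
hyperarithmetic lattices. Barnes [2016], [2017] applied and refined the finite
case in his work on two quantifier theories. We know of no earlier treatment
of uncountable initial segments of $\Dh$ along the lines of the Abraham--Shore
theorem.

Throughout, usls and lattices have a least element $0$. Subuppersemilattices
(\emph{susls}) contain $0$, and homomorphisms of usls preserve $0$ and $\vee$.
A greatest element is not required. Our first theorem carries Sacks's
conjecture to size $\aleph_1$.

\begin{theorem}\label{zfc}
Every distributive lattice of size at most $\aleph_1$ with the c.p.p.\ is
isomorphic to an initial segment of $\Dh$.
\end{theorem}

A linear order with the c.p.p.\ has size at most $\aleph_1$, so we obtain two
exact descriptions.

\begin{corollary}
A nonempty linear order is isomorphic to an initial segment of $\Dh$ if and
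only if it has a least element and the c.p.p. In particular, $\Dh$ has an
initial segment of type $\omega_1$. Under CH, a distributive lattice is
isomorphic to an initial segment of $\Dh$ if and only if it has the c.p.p.
\end{corollary}

There are two natural ways to widen the class of distributive lattices. A
lattice is \emph{locally finite} if its finitely generated sublattices are
finite. An usl is \emph{distributive} if whenever $u\leq v_0\vee v_1$ there
are $u_i\leq v_i$ with $u=u_0\vee u_1$. For both classes the hyperdegrees
behave differently from the Turing degrees. Recall that $\mathfrak{d}$ is the
least size of a subset of $\omega^\omega$ that is cofinal under eventual
domination.

\begin{theorem}\label{indep}\leavevmode
\begin{enumerate}
\item Assume $\mathrm{MA}_\kappa$. Then every distributive usl and every
locally finite lattice of size at most $\kappa$ with the c.p.p.\ is isomorphic
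to an initial segment of $\Dh$.
\item There are a distributive usl and a locally finite lattice, each of size
$\mathfrak{d}$ and with the c.p.p., that are not isomorphic to initial
segments of $\Dh$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The statement that every distributive usl of size $\aleph_1$ with the c.p.p.\
is isomorphic to an initial segment of $\Dh$ is true under
$\mathrm{MA}_{\aleph_1}$ and false under CH. It is therefore independent of
ZFC. The same holds for locally finite lattices. Under MA the least size of a
counterexample in either class is exactly $2^{\aleph_0}$.
\end{corollary}

One algebraic property underlies all our positive results. A susl $K$ of $U$
is a \emph{retract} if some homomorphism $U\to K$ is the identity on $K$. We
say that $U$ \emph{has finite retracts} if each finite subset of $U$ is
contained in a finite retract.

\begin{theorem}\label{ctble}
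Every countable usl $U$ with finite retracts is isomorphic to an initial
segment of $\Dh$. The segment can be taken to lie below the hyperdegree of
$\KO\oplus U$.
\end{theorem}

\begin{proposition}\label{examples}
The following have finite retracts:
\begin{enumerate}
\item distributive usls;
\item locally finite lattices, in which every finite sublattice containing $0$
is a retract;
\item lattices presented by finitely many generators and a set of relations
$s_i\leq t_i$ in which only finitely many different terms $t_i$ occur.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By a theorem of Ershov [1977] and Pudl\'ak [1985], each finite subset of a
distributive usl lies in a finite distributive susl $K$. Such a $K$ is a
retract (cf.\ Horn and Kimura [1971]). Indeed, for each join irreducible
$j\in K$ let $j^*$ be the largest element of $K$ not above $j$, and send $u$
to $\bigvee\{j: u\nleq j^*\}$.

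(2) Send $u$ to the least element of the sublattice above $u$ if there is one,
and to the top of the sublattice otherwise.

(3) We adapt an argument of McKinsey [1943]. Let $L$ be the lattice. Choose a
finite set of terms, closed under subterms, that contains the generators, the
$t_i$ and names for the given elements. Let $K$ be the susl generated by their
values. It is finite and so is a lattice. By induction, the value of any term
in $K$ is at most its value in $L$, with equality for the chosen terms. Hence
the relations hold in $K$, and there is a lattice homomorphism $\rho:L\to K$
fixing the generators. It fixes the values of the chosen terms and satisfies
$\rho(x)\leq x$, so it is the identity on $K$.
\end{proof}

Kjos-Hanssen and Shore [2010, Questions 6.5 and 6.1] asked whether the usl
consisting of a chain $0=x_0<x_1<\cdots$, an exact pair $x,y$ above it and
$x\vee y$ is an initial segment of $\Dh$, and whether any lattice initial
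segment fails to be a sublattice of a hyperarithmetic lattice. Both answers
are positive.

\begin{corollary}
Every countable distributive usl is isomorphic to an initial segment of $\Dh$.
So is the chain with an exact pair just described. So is some lattice on four
generators that embeds in no hyperarithmetic lattice.
\end{corollary}

\begin{proof}
The first assertion is immediate. For the second, sending $x_m$ to $x_n$ for
$m>n$ is a retraction onto $\{x_0,\dots,x_n,x,y,x\vee y\}$.

For the third, the free lattice $F$ on $x,y,z$ has a sublattice freely
generated by infinitely many elements $s_n$ (Whitman [1942]). No $s_m$ is
below a finite join of the others. For a nonhyperarithmetic
$A\subseteq\omega$, let $L$ have generators $x,y,z,c$ and relations
$s_n\leq c$ for $n\in A$. It has finite retracts. In the ideal lattice of $F$,
interpret $c$ as the ideal generated by $\{s_n:n\in A\}$. This shows that
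$s_m\leq c$ holds in $L$ only for $m\in A$. So $A$ is recursive in any lattice
on $\omega$ that has $L$ as a sublattice.
\end{proof}

Our conditions are trees for finite susls of $U$. An element receives a real
only when it enters a condition. To preserve $\ck$ we use a retraction to turn
a tree for a large susl into a tree for a fixed small one, and then we fuse
trees for the small one. This step has the role of the forgetfulness property
in Kjos-Hanssen and Shore [2010, Proposition 3.1]. The fusion and splitting
arguments descend from Gandy and Sacks [1967] and Lerman [1971]. The plan of
extending generic filters along a chain of countable ideals is due to Abraham
and Shore [1986]. Here it is carried out by a lifting lemma, which depends on
our using a narrower notion of subtree than the usual one. We do not assume
any earlier initial segment theorem.

We use the following standard facts, for which see Sacks [1990]. The reals
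hyperarithmetic in $Z$ are those that are $\Delta^1_1(Z)$, and are the reals
of the admissible set $L_{\omega_1^Z}[Z]$. We have $\omega_1^Z=\ck$ if and
only if $\KO\nleq_h Z$. In that case every $Y\leq_h Z$ is $f(Z)$ for some
total $\Delta^1_1$ function $f$. A $\Pi^1_1$ relation on numbers can be
uniformized by a $\Pi^1_1$ function, and a total $\Pi^1_1$ function on
$\omega$ is hyperarithmetic. The order types in a $\Sigma^1_1$ set of well
orderings are bounded below $\ck$.

The forcing is defined in \S\ref{forcing}. We prove the fusion lemma and the
preservation of $\ck$ in \S\ref{fusionsec}, and Theorem \ref{ctble} in
\S\ref{verify}. Theorems \ref{zfc} and \ref{indep}(1) are proved in
\S\ref{liftsec}. The one fact we need about finite representations is proved
in \S\ref{interpsec}. The counterexamples are in \S\ref{counter}.

\section{Tables, trees and the notion of forcing}\label{forcing}

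The letters $H,J,K$ denote finite usls. Each is a lattice with a greatest
element $1$, but inclusions between them need not preserve $\wedge$ or $1$.
For questions of effectiveness we identify their elements with numbers.

\begin{definition}
A \emph{$K$-table} is a nonempty finite set $\Theta$ with equivalence
relations $\equiv_a$ for $a\in K$ such that, for all $\alpha,\beta\in\Theta$,
the set $\{a:\alpha\equiv_a\beta\}$ is a principal ideal of $K$. We write
$d(\alpha,\beta)$ for its generator. A \emph{$K$-embedding} is a map between
$K$-tables that preserves $d$. It need not be one-one.
\end{definition}

Given a homomorphism $h:K\to J$, a $J$-table becomes a $K$-table if we read
$\equiv_a$ as $\equiv_{h(a)}$. In particular, if $K$ is a susl of $J$ then
$J$-tables are $K$-tables and $J$-embeddings are $K$-embeddings.

A sequence of $K$-tables is \emph{universal} if every $K$-table has a
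$K$-embedding into all but finitely many of its terms. Let $\Lambda^K_n$ be
the disjoint union of all $K$-tables on subsets of $\{0,\dots,n\}$, with $d=0$
between different summands. Then
$\Lambda^K_0\subseteq\Lambda^K_1\subseteq\cdots$ is a recursive universal
sequence. We will also need the following result, whose proof we
defer.\medskip

\noindent\textbf{Theorem \ref{interp}.} \emph{Let $\Theta$ and $\Lambda$ be
$K$-tables, $\alpha,\beta\in\Theta$ and $\alpha',\beta'\in\Lambda$, with
$d(\alpha',\beta')\leq d(\alpha,\beta)$. Then there are a $K$-table
$\Theta^+$ extending $\Theta$ and $K$-embeddings
$e_1,e_2,e_3:\Lambda\to\Theta^+$ such that}
\[
\alpha\equiv_1 e_1(\alpha'),\quad e_1(\beta')\equiv_1 e_2(\alpha'),\quad
e_2(\beta')\equiv_1 e_3(\alpha'),\quad e_3(\beta')\equiv_1\beta .
\]

We call $e_1,e_2,e_3$ \emph{interpolants} for $\alpha,\beta,\alpha',\beta'$.
For sequences $x$ and $y$ we write $x\equiv_a y$ if $x(n)\equiv_a y(n)$ for
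all $n$.

\begin{definition}
A \emph{$K$-tree} $T$ consists of a universal sequence
$\langle\Theta_n\rangle$ of $K$-tables and continuous maps
$T^a:\prod_n\Theta_n\to2^\omega$, for $a\in K$, such that
\[
T^a(x)=T^a(y)\iff x\equiv_a y .
\]
The sequence, and the maps together with moduli of continuity, must be
hyperarithmetic. We put $K(T)=K$ and
\[
[T]=\Big\{\langle T^a(x):a\in K\rangle : x\in\prod_n\Theta_n\Big\}
\subseteq(2^\omega)^K,\qquad [T]_a=\{X_a:X\in[T]\}.
\]
\end{definition}

The set $[T]$ is nonempty, compact and $\Delta^1_1$.

\begin{definition}
Let $T$ be a $K$-tree with tables $\Theta_m$ and let $\langle\Xi_n\rangle$ be
a sequence of $K$-tables. A \emph{substitution} into $T$ is a map
$\pi:\prod_n\Xi_n\to\prod_m\Theta_m$ given by hyperarithmetic data of the
following kind. Each coordinate $m$ is either constant or \emph{attached} to a
level $n(m)$, meaning that
\[
\pi(x)(m)=e_m(x(n(m)))
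\]
for a $K$-embedding $e_m:\Xi_{n(m)}\to\Theta_m$. The partial map
$m\mapsto n(m)$ is nondecreasing and onto $\omega$.

A $J$-tree $S$ is a \emph{subtree} or \emph{extension} of $T$, written
$S\leq T$, if $K$ is a susl of $J$ and there is a substitution $\pi$ from the
tables of $S$ into $T$ with $S^a=T^a\circ\pi$ for all $a\in K$. We also call
$S$ a \emph{$J$-subtree} of $T$.
\end{definition}

Note that $n(m)\leq m$ and that only finitely many coordinates are attached
to each level. Substitutions compose, so $\leq$ is transitive. If $S\leq T$
then the projection $[S]\res K$ is contained in $[T]$.

For $a\in K$, a substitution satisfies
$x\equiv_a y\iff\pi(x)\equiv_a\pi(y)$. So every substitution from a
hyperarithmetic universal sequence of $J$-tables defines a $J$-subtree $S$.
We put $S^a=T^a\circ\pi$ for $a\in K$, and for $a\in J-K$ we let $S^a(x)$ code
the sequence of $\equiv_a$-classes of $x$.

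\begin{lemma}\label{thin}
If $T$ is a $K$-tree, $K$ is a susl of $J$ and $\langle\Xi_n\rangle$ is a
hyperarithmetic universal sequence of $J$-tables, then $T$ has a $J$-subtree
with tables $\Xi_n$.
\end{lemma}

\begin{proof}
Search for $m_0<m_1<\cdots$ and $K$-embeddings $\Xi_n\to\Theta_{m_n}$. Make
all other coordinates constant.
\end{proof}

For $\sigma\in\prod_{m<l}\Theta_m$, let $T_\sigma$ be the $K$-subtree with
tables $\Theta_l,\Theta_{l+1},\dots$ and maps $x\mapsto T^a(\sigma x)$, where
juxtaposition denotes concatenation. Suppose $\pi$ defines a $K$-subtree $R$
of $T_\sigma$. The substitution that is the identity on the first $l$ levels
and is $\pi$ on the rest defines a $K$-subtree $T'$ of $T$. It has
$T'_\sigma=R$, and $T'_\tau\leq T_\tau$ for every $\tau$ of length $l$. We say
that $T'$ is obtained by \emph{transfer}.

The next observation is the only place where retractions act on trees.

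\begin{proposition}\label{retract}
Let $T$ be a $K$-tree and $S\leq T$ a $J$-tree, where $K$ is a retract of $J$.
Then $T$ has a $K$-subtree $R$ with $[R]\subseteq[S]\res K$.
\end{proposition}

\begin{proof}
Use the retraction to regard the $\Lambda^K_n$ as $J$-tables. This does not
change $\equiv_a$ for $a\in K$. Embed them into increasing levels of $S$ and
make the other coordinates constant. Composing with the substitution for
$S\leq T$ gives a substitution from $\langle\Lambda^K_n\rangle$ into $T$. Let
$R$ be the $K$-subtree it defines.
\end{proof}

Now fix an usl $U$. Our notion of forcing $\PP_U$ consists of all $K$-trees
for finite susls $K$ of $U$, ordered by $\leq$. Let $W_{e,n}$ be the set of
reals $Z$ such that $\{e\}^Z$ is a linear ordering of $\omega$ in which the
predecessors of $n$ are well ordered. These sets are uniformly $\Pi^1_1$.

\begin{definition}\label{generic}
A filter on $\PP_U$ is \emph{generic} if, for all $u,v\in U$, it meets each of
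the following sets of conditions $T$ with $u,v\in K(T)$.
\begin{enumerate}
\item[(R1)] For each $\Delta^1_1$ set $B$: those $T$ such that
$(X_u,X_v)\in B$ holds for all $X\in[T]$ or for none.
\item[(R2)] For each $e$: those $T$ such that $K(T)$ is a retract of $U$ and
either $[T]_u\subseteq\bigcap_nW_{e,n}$, or for some $n$ no $K(T)$-subtree $S$
of $T$ has $[S]_u\subseteq W_{e,n}$.
\item[(R3)] For each $\Delta^1_1$ function $f:2^\omega\to2^\omega$: those $T$
for which there is a $z\in K(T)$ such that $f(X_u)=f(Y_u)\iff X_z=Y_z$ for all
$X,Y\in[T]$.
\end{enumerate}
\end{definition}

There are at most $|U|+\aleph_0$ such sets. By (R1), a generic filter $\GG$
decides each bit of a real $G_u$ for each $u\in U$. As $[T]$ is closed, we
have $\langle G_a:a\in K(T)\rangle\in[T]$ for every $T\in\GG$. The intended
isomorphism is $u\mapsto\deg_h(G_u)$.

\section{Fusion and the preservation of \texorpdfstring{$\ck$}{omega-1-CK}}
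\label{fusionsec}

We identify trees and substitutions with their $\Delta^1_1$ indices. Being a
$K$-tree is then a $\Pi^1_1$ property. So is ``$\pi$ witnesses $S\leq T$'', and
so is ``$[S]\subseteq P$'' when $P$ is $\Pi^1_1$. We only ever fuse trees for
one fixed $K$.

\begin{lemma}[Fusion]\label{fusion}
Let $T$ be a $K$-tree and let $D_0,D_1,\dots$ be uniformly $\Pi^1_1$ sets of
$K$-trees, each closed under $K$-subtrees. Suppose that, for each $n$, every
$K$-subtree of $T$ has a $K$-subtree in $D_n$. Then $T$ has a $K$-subtree $S$
such that $S_\sigma\in D_n$ for every $n$ and every $\sigma$ of length $n$.
\end{lemma}

\begin{proof}
We build $K$-trees $T=T(0)\geq T(1)\geq\cdots$. Given $T(n)$, go through the
finitely many $\sigma$ of length $n$. For each, shrink the current tree above
$\sigma$ to a member of $D_n$ and transfer. Then use Lemma \ref{thin} and one
more transfer to make the table at level $n$ equal to $\Lambda^K_n$. Call the
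result $T(n+1)$. Its substitution into $T(n)$ is the identity on the first $n$
levels, and $T(n+1)_\sigma\in D_n$ whenever $|\sigma|=n$.

By uniformization, one partial $\Pi^1_1$ function makes all the choices of
indices. The resulting sequence of indices is a total $\Pi^1_1$ function.
Hence the sequence of trees and substitutions is hyperarithmetic.

Let $\pi_n$ be the composite substitution for $T(n)\leq T$. Coordinate $m$ of
$\pi_{m+1}$ is constant or is attached to a level at most $m$, and these
levels are never changed again. So coordinate $m$ of $\pi_n$ is the same for
all $n>m$. Also, the coordinates that $\pi_{n+1}$ attaches to level $n$ stay
attached to it. The limit of the $\pi_n$ is therefore a substitution from
$\langle\Lambda^K_n\rangle$, and it defines a $K$-subtree $S$ of $T$. The same
limit taken from $T(n+1)$ shows that $S_\sigma\leq T(n+1)_\sigma$ when
$|\sigma|=n$. Thus $S_\sigma\in D_n$.
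\end{proof}

\begin{corollary}\label{intersect}
Let $P_n\subseteq(2^\omega)^K$ be uniformly $\Pi^1_1$. Suppose that, for each
$n$, every $K$-subtree of the $K$-tree $T$ has a $K$-subtree $R$ with
$[R]\subseteq P_n$. Then $T$ has a $K$-subtree $S$ with
$[S]\subseteq\bigcap_nP_n$.
\end{corollary}

\begin{proof}
Take $D_n=\{R:[R]\subseteq P_n\}$ and note that
$[S]=\bigcup_{|\sigma|=n}[S_\sigma]$.
\end{proof}

\begin{proposition}\label{decide}
If $B\subseteq(2^\omega)^K$ is $\Delta^1_1$, then every $K$-tree $T$ has a
$K$-subtree $S$ with $[S]\subseteq B$ or $[S]\cap B=\emptyset$.
\end{proposition}

\begin{proof}
We use induction on the rank of a hyperarithmetic Borel code for $B$. If $B$
is clopen, take $T_\sigma$ for a long enough $\sigma$. Complements are
immediate. Suppose $B=\bigcap_nB_n$, where the $B_n$ are uniformly
$\Delta^1_1$ and of lower rank. If some $K$-subtree of $T$ misses some $B_n$,
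we are done. Otherwise the inductive hypothesis shows that Corollary
\ref{intersect} applies to the $B_n$.
\end{proof}

So a $K$-tree with $u,v\in K$ has a $K$-subtree in any given set of type (R1).
If $K$ is a retract of $U$, it also has one in any given set of type (R2): if
no $K$-subtree satisfies the second alternative there, Corollary
\ref{intersect} provides one that satisfies the first.

\begin{proposition}\label{preserve}
If $\GG$ is generic then $\omega_1^{G_u}=\ck$ for all $u\in U$.
\end{proposition}

\begin{proof}
Otherwise some $\{e\}^{G_u}$ is an ordering of $\omega$ of type $\ck$. Take
$T\in\GG$ as in (R2) for $u$ and $e$. If $[T]_u\subseteq\bigcap_nW_{e,n}$,
then $\{\{e\}^Z:Z\in[T]_u\}$ is a $\Sigma^1_1$ set of well orderings
containing one of type $\ck$. This contradicts boundedness. So the second
alternative holds for some $n$.

The predecessors of $n$ in $\{e\}^{G_u}$ have a recursive order type $\alpha$.
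The set $B$ of those $Z\in W_{e,n}$ for which they have type $\alpha$ is
$\Delta^1_1$ and contains $G_u$. By (R1) there is an $S\leq T$ in $\GG$ with
$[S]_u\subseteq B$. Now $K(T)$ is a retract of $U$ and hence of $K(S)$.
Proposition \ref{retract} gives a $K(T)$-subtree $R$ of $T$ with
$[R]_u\subseteq B\subseteq W_{e,n}$, contrary to the choice of $n$.
\end{proof}

\section{Initial segment verifications}\label{verify}

We next show how to meet the sets of type (R3).

\begin{proposition}[Splitting trees]\label{split}
Let $T$ be a $K$-tree and let $f:(2^\omega)^K\to2^\omega$ be $\Delta^1_1$.
There are a $K$-subtree $S$ of $T$ and a $z\in K$ such that
$f(X)=f(Y)\iff X_z=Y_z$ for all $X,Y\in[S]$.
\end{proposition}

\begin{proof}
Write $\Lambda_m$ for $\Lambda^K_m$. We begin by shrinking $T$ three times.

First, by Proposition \ref{decide} and Lemma \ref{fusion}, we may assume that
$f(X)(n)$ is constant on $[T_\sigma]$ whenever $|\sigma|=n$. The constant is a
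total $\Pi^1_1$ function of $\sigma$. So the map
$g(x)=f(\langle T^a(x):a\in K\rangle)$ is continuous and has a hyperarithmetic
code. This remains true on passing to $K$-subtrees.

Second, for a $K$-subtree $R$ let
\[
Z(R)=\{w\in K:\ \forall X,Y\in[R]\ (X_w=Y_w\rightarrow f(X)=f(Y))\}.
\]
This set is closed upward, contains $1$, and can only grow when $R$ shrinks.
As $K$ is finite, we may assume that it has the same value $Z$ for all
$K$-subtrees of $T$.

Third, by Theorem \ref{interp} and Lemma \ref{thin}, we may assume that the
$m$th table $\Theta_m$ of $T$ extends $\Lambda_m$ and contains interpolants
$e_i:\Lambda_m\to\Theta_m$ for all $\alpha,\beta,\alpha',\beta'\in\Lambda_m$
with $d(\alpha',\beta')\leq d(\alpha,\beta)$.

We now have the following supply of splittings.
\begin{itemize}
\item[$(*)$] If $w\notin Z$ and $\mu\in\prod_{i<l}\Theta_i$, then there are a
string $\tau$, elements $\alpha\equiv_w\beta$ of $\Lambda_m$, where
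$m=|\mu\tau|$, and a tail $y$ such that
$g(\mu\tau\alpha y)\neq g(\mu\tau\beta y)$.
\end{itemize}
To see this, consider the subtree that fixes $\mu$ and restricts each later
coordinate $i$ to $\Lambda_i$. As $w\notin Z$, there are $x\equiv_w x'$ in
$\prod_{i\geq l}\Lambda_i$ with $g(\mu x)\neq g(\mu x')$. Change $x$ into $x'$
one coordinate at a time. By continuity, some single change alters the value
of $g$.

We claim that $Z$ is closed under meets. Suppose $u,v\in Z$ and
$w=u\wedge v\notin Z$. Apply $(*)$ with $|\mu|\geq2$. Then $\Lambda_m$
contains the three element table with $d(\alpha',\gamma')=u$,
$d(\gamma',\beta')=v$ and $d(\alpha',\beta')=w$. The interpolants for
$\alpha,\beta,\alpha',\beta'$ give a chain in $\Theta_m$ from $\alpha$ to
$\beta$ in which consecutive elements are congruent modulo $u$ or $v$. The
function $\gamma\mapsto g(\mu\tau\gamma y)$ is constant along this chain, a
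contradiction. Hence $Z=\{w:w\geq z\}$ for some $z$.

Finally, we define a substitution $\pi$ from $\langle\Lambda_n\rangle$ into
$T$, specifying finitely many further coordinates at each stage. At stage $n$
we first attach the next coordinate, whose number is at least $n$, to level
$n$ by the inclusion map. We then go through the pairs
$s,s'\in\prod_{i\leq n}\Lambda_i$ with $s(n)\not\equiv_z s'(n)$. Let $\mu$ and
$\nu$ be the images of $s$ and $s'$ under the part of $\pi$ defined so far.
Since $w=d(s(n),s'(n))\notin Z$, we can take $\tau,\alpha,\beta,y$ and $m$ as
in $(*)$. For $\gamma\in\Theta_m$ put
\[
F(\gamma)=g(\mu\tau\gamma y),\qquad F'(\gamma)=g(\nu\tau\gamma y).
\]
Extend $\pi$ by the constants $\tau$. If $F(\gamma)\neq F'(\gamma)$ for some
$\gamma$, give coordinate $m$ the constant value $\gamma$. Otherwise $F=F'$.
Let $e_1,e_2,e_3$ be interpolants for $\alpha,\beta,s(n),s'(n)$. Since
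$F(\alpha)\neq F(\beta)$ and $F$ respects $\equiv_1$, there is an $i$ with
\[
F(e_i(s(n)))\neq F(e_i(s'(n)))=F'(e_i(s'(n))).
\]
In this case attach $m$ to level $n$ by $e_i\res\Lambda_n$. In either case,
append enough of $y$, as constants, for the images of $s$ and $s'$ to
determine incompatible initial segments of the value of $g$.

Thus a finite extension of $\pi$ separating $s$ and $s'$ exists, and we find
one by a search recursive in the codes for $T$ and $g$. So $\pi$ is
hyperarithmetic. Let $S$ be the subtree it defines. If $x\not\equiv_z x'$ then
$g(\pi(x))\neq g(\pi(x'))$ by construction. The converse holds because
$z\in Z$.
\end{proof}

\begin{lemma}[Computation]\label{compute}
Let $f$ and $g$ be $\Delta^1_1$ functions such that $g(X)=g(Y)$ implies
$f(X)=f(Y)$ for $X,Y\in[T]$. Then $f(X)\leq_h g(X)$ for all $X\in[T]$.
\end{lemma}

\begin{proof}
We have $f(X)(n)=i$ if and only if some $Y\in[T]$ satisfies $g(Y)=g(X)$ and
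$f(Y)(n)=i$. So $f(X)$ is $\Delta^1_1$ in $g(X)$.
\end{proof}

\begin{theorem}\label{iso}
If $\GG$ is a generic filter on $\PP_U$, then $u\mapsto\deg_h(G_u)$ is an
isomorphism of $U$ onto an initial segment of $\Dh$.
\end{theorem}

\begin{proof}
By Lemma \ref{compute}, $G_0$ is hyperarithmetic and
$G_{u\vee v}\equiv_h G_u\oplus G_v$. In particular the map preserves order.

Suppose $G_u\leq_h G_v$. By Proposition \ref{preserve}, $G_u=f(G_v)$ for some
$\Delta^1_1$ function $f$. By (R1), some $T\in\GG$ has $X_u=f(X_v)$ for all
$X\in[T]$. By universality, some table of $T$ contains $\alpha,\beta$ with
$d(\alpha,\beta)=v$. Exchanging them at that level does not change $X_v$, and
so does not change $X_u$. Thus $\alpha\equiv_u\beta$, that is, $u\leq v$.

Finally, suppose $Y\leq_h G_u$. Again $Y=f(G_u)$ for a $\Delta^1_1$ function
$f$. By (R3) and Lemma \ref{compute}, $Y\equiv_h G_z$ for some $z\in U$.
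\end{proof}

\begin{proof}[Proof of Theorem \ref{ctble}]
If $U$ has finite retracts, then by Lemma \ref{thin} every condition has an
extension whose usl is a retract containing any given $u$ and $v$. So, by
\S\ref{fusionsec} and Proposition \ref{split}, all the sets in Definition
\ref{generic} are dense. For countable $U$ some descending sequence meets them
all, and Theorem \ref{iso} applies.

By K\"onig's lemma, a finite $K$ is a retract of $U$ if and only if it is a
retract of every finite susl containing it. Hence the forcing and the dense
sets are uniformly arithmetic in $\KO\oplus U$. We may therefore take the
sequence, and with it $\langle G_u:u\in U\rangle$, to be arithmetic in
$\KO\oplus U$.
\end{proof}

\section{The lifting lemma and uncountable segments}\label{liftsec}

For uncountable $U$ we need to know that shrinking the lower part of a
condition does no harm to the upper part.

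Let $T$ be a $K$-tree with tables $\Theta_m$, let $t\in K$, and let
$H=K\res t=\{a\in K:a\leq t\}$. Define $T\res t$ by regarding the $\Theta_m$
as $H$-tables and keeping the maps $T^a$ for $a\in H$. Every $H$-table becomes
a $K$-table if we let $\equiv_a$ be equality for $a\nleq t$. So the sequence
is still universal, and $T\res t$ is an $H$-tree. Clearly $T\leq T\res t$.
Moreover, if $T\leq R$ and $K(R)\subseteq H$ then $T\res t\leq R$.

\begin{definition}
The tree $T$ is \emph{$t$-full} if for each $K$-table $\Lambda$ the following
holds for all sufficiently large $m$. For every $H$-embedding
$e:\Lambda\to\Theta_m$ there is a $K$-embedding $e':\Lambda\to\Theta_m$ with
$e'(\alpha)\equiv_t e(\alpha)$ for all $\alpha\in\Lambda$. We call $e'$ a
\emph{lift} of $e$.
\end{definition}

\begin{lemma}\label{full}
For each $t\in K$, every $K$-tree has a $t$-full $K$-subtree.
\end{lemma}

\begin{proof}
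By Lemma \ref{thin} it suffices to find one recursive universal sequence with
the required property. Let $\Theta_m$ be a disjoint union with one copy of
$\Lambda$ for each pair $(\Lambda,q)$, where $\Lambda$ is a $K$-table on a
subset of $\{0,\dots,m\}$ and $q:\Lambda\to\Lambda^H_m$ is an $H$-embedding.
Let $q_m:\Theta_m\to\Lambda^H_m$ be the union of these maps $q$. For $\alpha$
and $\beta$ in different copies put
$d(\alpha,\beta)=d(q_m(\alpha),q_m(\beta))\in H$.

For $a\leq t$ the relation $\equiv_a$ is pulled back along $q_m$. For
$a\nleq t$ it never connects different copies. So each $\equiv_a$ is an
equivalence relation, $\Theta_m$ is a $K$-table, and $q_m$ is an
$H$-embedding. Every $K$-table $\Lambda$ on a subset of $\{0,\dots,m\}$ occurs
in $\Theta_m$. Given an $H$-embedding $e:\Lambda\to\Theta_m$, let $e'$ be the
inclusion of the copy indexed by $(\Lambda,q_m\circ e)$. Then
$q_m\circ e'=q_m\circ e$, so $e'$ is a lift of $e$.
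\end{proof}

The next proof is our reason for requiring the maps in a substitution to be
embeddings, and not merely to preserve congruences.

\begin{lemma}[Lifting]\label{lift}
Let $T$ be a $t$-full $K$-tree and $R\leq T\res t$. Suppose that $K$ and
$K(R)$ are susls of $J$ with $K\cap K(R)=K\res t$. Then there is a $J$-tree
$S\leq T,R$.
\end{lemma}

\begin{proof}
Let $H=K\res t$ and let $\Xi_n$ be the tables of $R$. Let $\pi$ witness
$R\leq T\res t$, with $H$-embeddings $e_m$. Search for levels
$n_0<n_1<\cdots$ and $K(R)$-embeddings $c_i:\Lambda^J_i\to\Xi_{n_i}$ such
that, for each $m$ attached to $n_i$, the $H$-embedding $e_m\circ c_i$ has a
lift $e'_m$. Every such $m$ is at least $n_i$, so all sufficiently large $n_i$
will do.

Let $\pi_1$ be the substitution into $R$ given by the $c_i$, with constants
elsewhere. Obtain $\pi_2$ from $\pi\circ\pi_1$ by replacing each
$e_m\circ c_i$ with $e'_m$. Then $\pi_2$ is a substitution into $T$, and
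$\pi_2(x)\equiv_t\pi(\pi_1(x))$ for all $x$. Hence
$T^a\circ\pi_2=R^a\circ\pi_1$ for $a\in H$. We may therefore put
$S^a=T^a\circ\pi_2$ for $a\in K$ and $S^a=R^a\circ\pi_1$ for $a\in K(R)$. For
the remaining $a\in J$, let $S^a(x)$ code the $\equiv_a$-classes of $x$.
\end{proof}

If $I$ is an ideal of $U$ and $T\in\PP_U$, let $t_I(T)$ be the greatest
element of $K(T)\cap I$. Thus $K(T)\cap I=K(T)\res t_I(T)$. In view of
Proposition \ref{examples}, the following result includes Theorem
\ref{indep}(1).

\begin{theorem}\label{ma}
Assume $\mathrm{MA}_\kappa$. Every usl $U$ of size at most $\kappa$ with
finite retracts and the c.p.p.\ is isomorphic to an initial segment of $\Dh$.
\end{theorem}

\begin{proof}
The sets in Definition \ref{generic} are dense and there are at most $\kappa$
of them. So it suffices to show that $\PP_U$ has the countable chain
condition. Let $\mathcal{A}$ be a maximal antichain. Countable subsets of $U$
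generate countable ideals, and $\PP_I$ is countable when $I$ is. By closing
off we find a countable ideal $I$ such that each member of $\PP_I$ has an
extension in $\PP_I$ lying below a member of $\mathcal{A}$.

Let $T\in\mathcal{A}$, put $t=t_I(T)$, and let $T'$ be a $t$-full
$K(T)$-subtree of $T$. Choose $R\leq T'\res t$ in $\PP_I$ below some
$T''\in\mathcal{A}$. Necessarily $T''\in\PP_I$. By the Lifting Lemma, $T'$ and
$R$ are compatible, so $T=T''$. Hence $\mathcal{A}\subseteq\PP_I$.
\end{proof}

For the rest of this section let $U$ be a distributive lattice of size at most
$\aleph_1$ with the c.p.p. We work in ZFC and build a generic filter along a
chain of countable ideals. The filter on each ideal must be ready for all the
elements that come later. This is possible because, in a distributive lattice,
the way a new element $a$ interacts with $[0,t]$ is determined by the single
element $a\wedge t$.

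Let $\QQ$ consist of those $T\in\PP_U$ for which $K(T)$ is a sublattice of
$U$, and put $\QQ_I=\QQ\cap\PP_I$. By Proposition \ref{examples}, $K(T)$ is a
retract for every $T\in\QQ$.

\begin{definition}
An \emph{abstract tree} is a $K$-tree for a finite distributive lattice $K$ on
a subset of $\omega$. It is coded by a number. Let $\bar u$ be a finite tuple
from $U$. A set $D\subseteq\QQ$ is \emph{definable from $\bar u$} if there is
a set $A$ of pairs, each consisting of an abstract tree and a tuple from its
lattice, with the following two properties. First, $A$ is definable without
parameters in second order arithmetic. Second, $T\in D$ if and only if
$\bar u$ lies in $K(T)$ and some renaming of the elements of $K(T)$ turns
$(T,\bar u)$ into a member of $A$.

A set $D$ is \emph{strongly dense below $T$} if every $S\leq T$ in $\QQ$ has a
$K(S)$-subtree in $D$.

A filter $\GG$ on $\QQ_I$ is \emph{good} if each element of $I$ belongs to
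$K(T)$ for some $T\in\GG$, and $\GG$ meets every definable set that is
strongly dense below some member of $\GG$.
\end{definition}

Only countably many sets are definable from a given tuple. If $D$ is definable
from $\bar u$ and strongly dense below $T$, then $\bar u$ lies in $K(T)$. Each
set in Definition \ref{generic}, restricted to $\QQ$, is definable from
$(u,v)$. We have seen that it is strongly dense below any $T$ with
$u,v\in K(T)$. So a good filter on $\QQ$ generates a generic filter on
$\PP_U$.

\begin{proposition}\label{extend}
If $I\subseteq I'$ are countable ideals of $U$, then every good filter $\GG$
on $\QQ_I$ is contained in a good filter on $\QQ_{I'}$.
\end{proposition}

\begin{proof}
Call $T\in\QQ_{I'}$ \emph{acceptable} if it is $t_I(T)$-full and
$T\res t_I(T)\in\GG$. Members of $\GG$ are trivially acceptable.\medskip

\noindent\emph{Claim.} Let $T$ be acceptable, $R\in\GG$ and $u\in I'$. Let $D$
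be definable and strongly dense below $T$. Then there is an acceptable
$S\leq T,R$ that has $u\in K(S)$ and extends a member of $D$.\medskip

Granting the Claim, we build a descending sequence of acceptable conditions.
We attend to each $R\in\GG$, to each $u\in I'$, and infinitely often to each
$D$ definable from a tuple in $I'$. When the listed $D$ is not strongly dense
below the current condition, we use $\QQ$ in its place. The filter generated
by this sequence is good and contains $\GG$.

To prove the Claim, let $K$ be the sublattice generated by
$K(T)\cup K(R)\cup\{u\}$ and let $t$ be the greatest element of $K\cap I$.
Choose $R_0\in\GG$ below $R$ and $T\res t_I(T)$ with
$K\cap I\subseteq K(R_0)$. For $Q\leq R_0$ in $\QQ$, let $H_Q=K(Q)\res t$ and
let $J_Q$ be the sublattice generated by $K\cup H_Q$.

By distributivity, $x\mapsto(x\vee t,x\wedge t)$ is a lattice embedding. It
maps $J_Q$ onto the sublattice of $K\times H_Q$ generated by
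\[
\{(a\vee t,a\wedge t):a\in K\}\cup\{(t,c):c\in H_Q\}.
\]
This has two consequences. First, if $x\in J_Q\cap I$ then
$x\vee t\in K\cap I$, so $x=x\wedge t\in H_Q$. Thus
\[
J_Q\cap I=J_Q\res t=H_Q .
\]
Second, $J_Q$ and the inclusions of $K$ and $H_Q$ in it can be computed, up to
isomorphism, from the finite lattices $K$ and $H_Q$ and the inclusion of
$K\cap I$ in $H_Q$.

Let $D^*$ be the set of those $Q\leq R_0$ in $\QQ$ for which there is a
$t$-full $J_Q$-tree $S$ such that
\[
S\leq T,R,\qquad S\text{ extends a }J_Q\text{-tree in }D,\qquad Q\leq S\res t .
\]
Up to renaming, $K$, $T$, $R$ and $R_0$ are described by finitely many
numbers, and the parameters of $D$ lie in $K$. By the second consequence
above, $D^*$ is therefore definable from a list of the elements of $K(R_0)$.

We check that $D^*$ is strongly dense below $R_0$. Let $Q\leq R_0$. By Lemma
\ref{full} we may assume that $Q$ is $t$-full. The tree $Q\res t$ extends both
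$R$ and $T\res t_I(T)$, and $K(T)\cap H_Q=K(T)\cap I$. The Lifting Lemma gives
a $J_Q$-tree below $T$ and $Q\res t$. Shrink it to a $J_Q$-tree in $D$, and
then to a $t$-full $J_Q$-tree $S$. Now $S\res t$ is an $H_Q$-subtree of
$Q\res t$. A second application of the Lifting Lemma gives a $K(Q)$-tree
$Q'\leq Q,\,S\res t$. Then $S$ witnesses that $Q'\in D^*$.

As $\GG$ is good, it contains some $Q\in D^*$. Let $S$ be a witness. Then
$J_Q\subseteq I'$, $t_I(S)=t$ and $S\res t\in\GG$. So $S$ is acceptable, which
proves the Claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
Write $U$ as the union of a continuous nondecreasing chain of countable ideals
$I_\xi$, $\xi<\omega_1$. There is a good filter on $\QQ_{I_0}$, since only
countably many sets have to be considered. At successor stages apply
Proposition \ref{extend}. At limit stages take unions, which are good by the
form of the definition. The final union is a good filter on $\QQ$, and
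Theorem \ref{iso} applies.
\end{proof}

\section{The interpolation theorem}\label{interpsec}

The following result supplies both the meet interpolants of J\'onsson [1953]
and the homogeneity interpolants of Lerman [1971], the latter as embeddings.
The idea of attaching a cycle to a pair of points is familiar from Pudl\'ak
[1976].

\begin{theorem}\label{interp}
Let $\Theta$ and $\Lambda$ be $K$-tables, $\alpha,\beta\in\Theta$ and
$\alpha',\beta'\in\Lambda$, with $d(\alpha',\beta')\leq d(\alpha,\beta)$. Then
there are a $K$-table $\Theta^+$ extending $\Theta$ and $K$-embeddings
$e_1,e_2,e_3:\Lambda\to\Theta^+$ such that
\[
\alpha\equiv_1 e_1(\alpha'),\quad e_1(\beta')\equiv_1 e_2(\alpha'),\quad
e_2(\beta')\equiv_1 e_3(\alpha'),\quad e_3(\beta')\equiv_1\beta .
\]
\end{theorem}

\begin{proof}
Let $\Theta^+$ be the disjoint union of four blocks, indexed modulo $4$:
$B_0=\Theta$ and three copies $B_i=e_i(\Lambda)$ of $\Lambda$. Put $l_0=\beta$
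and $r_0=\alpha$. For $i=1,2,3$ put $l_i=e_i(\alpha')$ and $r_i=e_i(\beta')$.
Let $\equiv_a$ be the equivalence relation generated by the relations
$\equiv_a$ of the blocks and the four pairs $(r_i,l_{i+1})$.

Let $w=d(\alpha',\beta')$. Since $w\leq d(l_i,r_i)$ in every block, for
$\gamma\in B_i$ we may define
$v(\gamma)=w\wedge d(\gamma,l_i)=w\wedge d(\gamma,r_i)$. Fix $a$, and write
$[\gamma]$ for the $\equiv_a$-class of $\gamma$ within its block.

If $a\leq w$, the four classes $[l_i]=[r_i]$ merge into
$\{\gamma:a\leq v(\gamma)\}$, and no other classes merge. If $a\nleq w$, then
$[l_i]\neq[r_i]$ for $i=1,2,3$. The merged classes are then
\[
[r_1]\cup[l_2],\qquad[r_2]\cup[l_3],\qquad[r_3]\cup[l_0],\qquad[r_0]\cup[l_1],
\]
except that the last two form a single class when $a\leq d(\alpha,\beta)$. In
neither case do two different classes of one block merge. So each block keeps
its structure.

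For $\gamma$ and $\delta$ in different blocks, the same description shows that
$\gamma\equiv_a\delta$ if and only if $a$ is below
\[
\begin{array}{ll}
d(\gamma,r_i)\wedge d(l_{i+1},\delta)&\text{when }\gamma\in B_i,\
\delta\in B_{i+1},\\[2pt]
d(\gamma,r_3)\wedge d(\alpha,\beta)\wedge d(l_1,\delta)&\text{when }
\gamma\in B_3,\ \delta\in B_1,\\[2pt]
v(\gamma)\wedge v(\delta)&\text{when }\gamma\in B_0,\ \delta\in B_2 .
\end{array}
\]
Thus $\{a:\gamma\equiv_a\delta\}$ is always a principal ideal, and $\Theta^+$
is a $K$-table.
\end{proof}

\section{Counterexamples and other questions}\label{counter}

It remains to prove Theorem \ref{indep}(2). The idea is that a real $A$ sorts
the hyperdegrees below it into levels, according to how many jumps of $A$ are
needed to compute a representative. By admissibility, an operation on these
degrees that is positively definable from further parameters leaves many
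levels closed. A dominating family of such operations defeats every possible
sorting.

Call a formula \emph{positive} if it is built from inequalities between joins
of variables and parameters from $U$, using conjunction, disjunction and
quantifiers $\exists x\leq p$ with $p$ a parameter. Call $\psi(y,y')$
\emph{total below $t$} if for every $y\leq t$ there is a $y'\leq t$ with
$\psi(y,y')$. Fix a family $\mathcal{H}\subseteq\omega^\omega$ of size
$\mathfrak{d}$ that is cofinal under eventual domination. In this section
$\sigma$ and $\tau$ are strings of natural numbers.

\begin{proposition}\label{obstruct}
Let $U$ be an usl and $t\in U$. Suppose there are nonempty sets
$C_\tau\subseteq[0,t]$, for $1\leq|\tau|\leq3$, with the following properties.
\begin{enumerate}
\item If $|\sigma|\leq2$, then no element belongs to $C_{\sigma n}$ for
infinitely many $n$.
\item If $|\sigma|\leq1$ and $h\in\mathcal{H}$, then there is a positive
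$\psi$, total below $t$, such that for all $n$ and all $y,y'\leq t$,
\[
y\in C_{\sigma n}\ \&\ \psi(y,y')\ \Rightarrow\ y'\in C_{\sigma\,n\,h(n)} .
\]
\end{enumerate}
Then $U$ is not isomorphic to an initial segment of $\Dh$ that omits
$\deg_h(\KO)$.
\end{proposition}

\begin{proof}
Suppose it is, and identify $U$ with the segment. Fix $A$ of degree $t$. For
each limit $\lambda<\ck$, fix a sequence, hyperarithmetic in $A$, that lists
the reals recursive in $A^{(\beta)}$ for some $\beta<\lambda$. Let
$y^\lambda_i$ be the hyperdegree of its $i$th term, and put
$B_\lambda=\{y^\lambda_i:i\in\omega\}$. These sets are nondecreasing in
$\lambda$. Since $\omega_1^A=\ck$, their union is $[0,t]$. We first prove a
reflection property.

\begin{itemize}
\item[$(\dagger)$] If $\psi$ is positive and total below $t$, then for
unboundedly many $\lambda<\ck$ there is an $F\in\omega^\omega$ such that
$\KO\nleq_h F$ and $\psi(y^\lambda_i,y^\lambda_{F(i)})$ holds for all $i$.
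\end{itemize}

Let the degree of $Z$ be the join of $t$ and the parameters of $\psi$. Then
$\KO\nleq_h Z$, so $M=L_{\ck}[Z]$ is admissible. On the reals of $M$ the
relation $\leq_h$ is $\Sigma_1$, and hence so is $\psi$. By $\Sigma_1$
collection, for each $\beta$ there is a $\beta'>\beta$ such that each real
recursive in $A^{(\beta)}$ is related by $\psi$ to one recursive in
$A^{(\beta')}$. This relation between $\beta$ and $\beta'$ is $\Sigma_1$ and
can be uniformized. Iterating $\omega$ times from any starting point, we reach
a limit $\lambda<\ck$ such that for each $i$ there is a $j$ with
$\psi(y^\lambda_i,y^\lambda_j)$. Uniformizing once more gives $F\in M$. This
proves $(\dagger)$.

We also use a standard fact about fast growing functions (cf.\ Solovay
[1978]). Choose a path through each ill founded recursive subtree of
$\omega^{<\omega}$, and let $w$ be a nondecreasing function that eventually
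dominates all these paths. Suppose $g$ eventually dominates $w$. By K\"onig's
lemma, a recursive tree is ill founded if and only if, for some constant $c$,
it has nodes of every length bounded by $g+c$. So $\KO$ is arithmetic in $g$.

For $|\sigma|\leq1$ let
\[
N(\lambda,\sigma)=\{n:B_\lambda\cap C_{\sigma n}\neq\emptyset\}.
\]

\emph{Case 1: some $N(\lambda_0,\sigma)$ is infinite.} Consider any
$\lambda\geq\lambda_0$. By (1) there are increasing sequences $n_j$ and $i_j$,
depending on $\lambda$, with $y^\lambda_{i_j}\in C_{\sigma n_j}$. By (1) again
there is a function $h_\lambda$ such that
\[
k\geq h_\lambda(n_j)\ \&\ l\leq w(i_{j+1})\ \Rightarrow\
y^\lambda_l\notin C_{\sigma\,n_j\,k} .
\]
Choose $h\in\mathcal{H}$ eventually dominating each of the countably many
$h_\lambda$. Apply $(\dagger)$ to the formula for $\sigma$ and $h$, obtaining
$\lambda\geq\lambda_0$ and $F$. By (2), $F(i_j)>w(i_{j+1})$ for almost all
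$j$. Hence $k\mapsto\max_{i\leq k}F(i)$ eventually dominates $w$. So
$\KO\leq_h F$, a contradiction.

\emph{Case 2: every $N(\lambda,\sigma)$ is finite.} Every
$C_{\langle n\rangle}$ meets some $B_\lambda$. So
$n(\lambda)=\max N(\lambda,\emptyset)$ is defined for large $\lambda$, is
nondecreasing, and tends to infinity. For each $n$ fix $\lambda_n$ with
$n(\lambda_n)>n$. Choose $h\in\mathcal{H}$ with
$h(n)\notin N(\lambda_n,\langle n\rangle)$ for almost all $n$. Apply
$(\dagger)$ to the formula for $\emptyset$ and $h$, taking $\lambda$ so large
that this holds of $n=n(\lambda)$. Note that $\lambda<\lambda_n$. Some
$y^\lambda_i$ lies in $C_{\langle n\rangle}$, so $y^\lambda_{F(i)}$ lies in
$C_{\langle n,h(n)\rangle}$. Thus
$h(n)\in N(\lambda,\langle n\rangle)\subseteq N(\lambda_n,\langle n\rangle)$,
again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}(2)]
\emph{The distributive usl.} For a string $\sigma$ of length $k$, let
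$\hat\sigma$ be the binary string $0^{\sigma(0)}1\cdots0^{\sigma(k-1)}1$. Let
$V_\sigma\subseteq2^\omega$ be the set of its extensions and put
$x_\sigma=\hat\sigma0^\omega$. Then $V_\sigma$ is the disjoint union of
$\{x_\sigma\}$ and the clopen sets $V_{\sigma n}$, which converge to
$x_\sigma$. For $|\sigma|\leq1$ and $h\in\mathcal{H}$, the sets
\[
P_{\sigma,h}=\bigcup_nV_{\sigma\,n\,h(n)},\qquad
Q_{\sigma,h}=2^\omega-(P_{\sigma,h}\cup\{x_\sigma\})
\]
are open. For each set $E$ of either form, take a new point $p_E$ and put
$E^*=E\cup\{p_E\}$. Let $U$ consist of all unions of a clopen subset of
$2^\omega$ with finitely many sets $E^*$, ordered by inclusion.

This is an usl of size $\mathfrak{d}$. A member of $U$ contains only finitely
many points $p_E$, and it contains $E^*$ whenever it contains $p_E$. In
particular $U$ has the c.p.p. Suppose $u\subseteq v_0\cup v_1$ in $U$. Each
$E^*$ used to form $u$ lies inside one of the $v_i$. The clopen set used to
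form $u$ is covered by the open sets $v_i\cap2^\omega$, so by compactness it
is the union of a clopen subset of $v_0$ and one of $v_1$. Thus $U$ is
distributive.

Let $t=2^\omega$, so that $[0,t]$ consists of the clopen sets, and let
\[
C_{\sigma n}=\{y\leq t:V_{\sigma n}\subseteq y\ \&\ x_\sigma\notin y\}.
\]
This set contains $V_{\sigma n}$. Condition (1) of Proposition \ref{obstruct}
holds because each $y$ is closed. For (2), let $P=P_{\sigma,h}$ and
$Q=Q_{\sigma,h}$, and let $\psi(y,y')$ be
\[
t\leq y\vee P^*\vee Q^*\quad\text{or}\quad
\big(y'\leq P^*\ \&\ \exists y''\leq Q^*\,(y=y'\vee y'')\big).
\]
The first disjunct holds exactly when $x_\sigma\in y$. If $x_\sigma\notin y$,
then $y\cap P$ and $y\cap Q$ are clopen, and the second disjunct holds exactly
for $y'=y\cap P$. So $\psi$ is total below $t$. If $y\in C_{\sigma n}$, then
$y\cap P$ contains $V_{\sigma\,n\,h(n)}$ and omits $x_{\sigma n}$, as
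required.

Hence an initial segment isomorphic to $U$ would contain $\deg_h(\KO)$. By
Theorem \ref{ctble} it would then contain an ideal that is a finite
nondistributive lattice. This is impossible in a distributive usl.\medskip

\emph{The locally finite lattice.} Let
$\Gamma=\{\tau:1\leq|\tau|\leq3\}\times\{0,1\}$. For $|\sigma|\leq1$ and
$h\in\mathcal{H}$, define an involution $\theta_{\sigma,h}$ of $\Gamma$ as
follows. It always switches the second coordinate. On the first coordinate it
exchanges $\sigma n$ with $\sigma\,n\,h(n)$ for every $n$ and fixes all other
strings. Let $\Pi$ be the set of these involutions. None has a fixed point.
Finitely many of them generate a group with finite orbits, because the first
coordinates of an orbit form a connected graph of bounded degree inside a
forest of height three.

We take \emph{points} $c_i$ for $i\in\Gamma$, and further points $p^\theta$,
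$q^\theta$ and $b^\theta_i$ for $\theta\in\Pi$ and $i\in\Gamma$. The
\emph{lines} are
\[
t=\{c_i:i\in\Gamma\},\quad \ell^\theta=\{b^\theta_i:i\in\Gamma\},\quad
\{p^\theta,c_i,b^\theta_i\},\quad\{q^\theta,b^\theta_i,c_{\theta(i)}\}.
\]
Two lines share at most one point. Give $0$, $t$ and the $c_i$ empty
\emph{support}, and give every other point and line the support $\{\theta\}$
shown in its name. Let $L$ consist of $0$, the points, the lines, and an
element $s_E$ with support $E$ for each nonempty finite $E\subseteq\Pi$. Put
$0$ at the bottom, each point below the lines containing it, and $x\leq s_E$
whenever the support of $x$ is contained in $E$.

This is a lattice. The support of a line is the union of the supports of any
two of its points, so two distinct collinear points join to their line. Any
other incomparable pair joins to $s_E$, where $E$ is the union of their
supports. Two lines meet in their common point or in $0$. A line not below
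$s_E$ meets $s_E$ where it meets $t$. Finally, $s_E\wedge s_{E'}$ is
$s_{E\cap E'}$, or $t$ if $E\cap E'$ is empty.

Clearly $L$ has size $\mathfrak{d}$ and the c.p.p. Suppose $E\subseteq\Pi$ is
finite and $\Gamma_0\subseteq\Gamma$ is finite and invariant under $E$. Take
$0$, $t$, the $s_{E'}$ with $E'\subseteq E$, and the points and lines above
with $\theta\in E$ and $i\in\Gamma_0$. They form a finite sublattice, and
every finite subset of $L$ lies in one of this kind. So $L$ is locally finite.

Let $C_\tau=\{c_{(\tau,0)},c_{(\tau,1)}\}$. Condition (1) of Proposition
\ref{obstruct} is obvious. For (2), let $\theta=\theta_{\sigma,h}$ and let
$\psi(y,y')$ be
\[
\exists b\leq\ell^\theta\ (y\vee p^\theta=b\vee p^\theta\ \&\
b\vee q^\theta=y'\vee q^\theta).
\]
Both $\psi(0,0)$ and $\psi(t,t)$ hold. For $y'\leq t$, $\psi(c_i,y')$ holds
exactly when $y'=c_{\theta(i)}$. This gives (2). So an initial segment
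isomorphic to $L$ would contain $\deg_h(\KO)$. But there is an infinite chain
below $\deg_h(\KO)$, by Theorem \ref{ctble}, and there is none below any
element of $L$.
\end{proof}

By Theorem \ref{ctble}, every countable ideal of either example is isomorphic
to an initial segment of $\Dh$. The obstruction appears only in the whole
structure. We do not know whether $\mathfrak{d}$ is the exact threshold.

\begin{question}
If $\mathfrak{d}>\aleph_1$, is every distributive usl of size $\aleph_1$ with
the c.p.p.\ isomorphic to an initial segment of $\Dh$? Is every such locally
finite lattice?
\end{question}

Finally, we have not characterized all the countable initial segments of
$\Dh$, as Kjos-Hanssen and Shore [2010, Question 6.3] ask. Our construction
uses finite retracts only to meet the sets of type (R2). Without them it still
realizes any countable usl as an initial segment for the reducibility
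``$Y\leq_T Z^{(\alpha)}$ for some $\alpha<\ck$''. What remains of their
question is thus to determine when $\ck$ can also be preserved, and to
understand the segments that contain $\deg_h(\KO)$.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Abraham, U. and Shore, R. A. [1986], Initial segments of the degrees of
size $\aleph_1$, \emph{Israel J. Math.} \textbf{53}, 1--51.
\item Barnes, J. [2016], On the decidability of the $\Sigma_2$ theories of the
arithmetic and hyperarithmetic degrees as uppersemilattices, arXiv:1606.07392.
\item Barnes, J. [2017], The $\Sigma_2$ theory of $\Dh(\leq_h\KO)$ as an
uppersemilattice with least and greatest element is decidable,
arXiv:1704.06347.
\item Ershov, Yu. L. [1977], \emph{Theory of Numberings} (Russian), Nauka,
Moscow.
\item Gandy, R. O. and Sacks, G. E. [1967], A minimal hyperdegree,
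\emph{Fund. Math.} \textbf{61}, 215--223.
\item Groszek, M. J. and Slaman, T. A. [1983], Independence results on the
global structure of the Turing degrees, \emph{Trans. Amer. Math. Soc.}
\textbf{277}, 579--588.
\item Horn, A. and Kimura, N. [1971], The category of semilattices,
\emph{Algebra Universalis} \textbf{1}, 26--38.
\item J\'onsson, B. [1953], On the representation of lattices,
\emph{Math. Scand.} \textbf{1}, 193--206.
\item Kjos-Hanssen, B. and Shore, R. A. [2010], Lattice initial segments of
the hyperdegrees, \emph{J. Symbolic Logic} \textbf{75}, 103--130;
arXiv:1408.3147.
\item Lachlan, A. H. [1968], Distributive initial segments of the degrees of
unsolvability, \emph{Z. Math. Logik Grundlagen Math.} \textbf{14}, 457--472.
\item Lachlan, A. H. and Lebeuf, R. [1976], Countable initial segments of the
degrees of unsolvability, \emph{J. Symbolic Logic} \textbf{41}, 289--300.
\item Lerman, M. [1971], Initial segments of the degrees of unsolvability,
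\emph{Ann. of Math.} \textbf{93}, 365--389.
\item McKinsey, J. C. C. [1943], The decision problem for some classes of
sentences without quantifiers, \emph{J. Symbolic Logic} \textbf{8}, 61--76.
\item Pudl\'ak, P. [1976], A new proof of the congruence lattice
representation theorem, \emph{Algebra Universalis} \textbf{6}, 269--275.
\item Pudl\'ak, P. [1985], On congruence lattices of lattices, \emph{Algebra
Universalis} \textbf{20}, 96--114.
\item Sacks, G. E. [1990], \emph{Higher Recursion Theory}, Springer, Berlin.
\item Solovay, R. M. [1978], Hyperarithmetically encodable sets,
\emph{Trans. Amer. Math. Soc.} \textbf{239}, 99--122.
\item Spector, C. [1956], On degrees of recursive unsolvability,
\emph{Ann. of Math.} \textbf{64}, 581--592.
\item Thomason, S. K. [1970], On initial segments of hyperdegrees,
\emph{J. Symbolic Logic} \textbf{35}, 189--197.
\item Whitman, P. M. [1942], Free lattices II, \emph{Ann. of Math.}
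\textbf{43}, 104--115.
\end{list}

\end{document}
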